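# A short proof of the braid group action on quantum symmetric pairs of type AIII/AIV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobson proved that the coideal subalgebras of type AIII/AIV carry an action of $Br(W_X)\times Br(\widetilde W)$ given by explicit formulas. We give a short proof of this theorem, with the same formulas and for all parameters. Each automorphism is realized as conjugation by an operator on tensor space. The difficult generator comes from a central element of a type B braid group, applied to a subword of a tensor word. The proof uses no presentation of the coideal subalgebra, no quasi K-matrix and no computer calculation.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb F$ be a field containing $\mathbb Q(q)$. Let $U=U_q(\mathfrak{sl}_N)$ over $\mathbb F$, with generators $E_i,F_i$ for $i\in I=\{1,\dots,N-1\}$ and $K_\mu$ for $\mu$ in the weight lattice. Put $K_i=K_{\alpha_i}$. We follow the conventions of [Ja], including those for Lusztig's automorphisms $T_i$. In particular,
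$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Write $[a,b]_c=ab-cba$ and $[a_1,\dots,a_k]_c=[a_1,[a_2,\dots,a_k]_c]_c$. Then
$$[a_1,a_2,a_3]_c=[[a_1,a_2]_c,a_3]_c\qquad\text{if }a_1a_3=a_3a_1. \tag{1}$$

Let $N=2r+m$ with $r\ge1$ and $m\ge2$. Put
$$\tau i=N-i,\quad s=\tau r,\quad X=\{r+1,\dots,s-1\},\quad K_X=\prod_{j\in X}K_j,\quad L_i=K_iK_{\tau i}^{-1}.$$
Choose $\epsilon_i\in\mathbb F^\times$ for $i\in I\setminus X$, with $\epsilon_i=\epsilon_{\tau i}$ for $i<r$. Set $B_i=F_i$ for $i\in X$, and
$$\begin{aligned}
B_i&=F_i-\epsilon_iE_{\tau i}K_i^{-1}\qquad(i<r\text{ or }i>s),\\
B_r&=F_r-\epsilon_r[E_{r+1},\dots,E_s]_{q^{-1}}K_r^{-1},\\
B_s&=F_s-\epsilon_s[E_{s-1},\dots,E_r]_{q^{-1}}K_s^{-1}.
\end{aligned}$$
Let $\mathcal M_X$ be the subalgebra generated by $E_j,F_j,K_j^{\pm1}$ for $j\in X$. Let $w_X$ be the longest element of the parabolic subgroup $W_X$ of the Weyl group, and let $U^0_\Theta$ be the span of the $K_\mu$ with $-w_X\tau\mu=\mu$. Letzter's coideal subalgebra $\mathcal B$ of type AIII/AIV is generated by $\mathcal M_X$, $U^0_\Theta$ and the $B_i$.

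Assume that $\mathbb F$ contains square roots $C_i=(q\epsilon_i)^{-1/2}$ for $i<r$ and $C=(q\epsilon_r\epsilon_s)^{-1/2}$, and fix them. Put
$$\hat B_r=[F_{s-1},\dots,F_{r+1},B_r]_q,\qquad \hat B_s=[F_{r+1},\dots,F_{s-1},B_s]_q,$$
and $\lambda=\alpha_r-\alpha_s+\varpi_{r+1}-\varpi_{s-1}$, where the $\varpi_i$ are the fundamental weights.

The restricted Weyl group $\widetilde W$ is generated by $\tilde\sigma_i=\sigma_i\sigma_{\tau i}$ for $i<r$ and the reflection $\tilde\sigma_r$ in $\alpha_r+\dots+\alpha_s$. The groups $Br(W_X)$ and $Br(\widetilde W)$ are the Artin groups of types $\mathrm A_{m-1}$ and $\mathrm B_r$.

**Theorem** (Dobson [Do, Theorem A]). *There are unique algebra automorphisms $\mathcal T_1,\dots,\mathcal T_r$ of $\mathcal B$ with the following properties. Each $\mathcal T_i$ fixes $\mathcal M_X$ pointwise and sends $K_\mu\in U^0_\Theta$ to $K_{\tilde\sigma_i\mu}$. For $i<r$ and $j\in I\setminus X$,*
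$$\mathcal T_i(B_j)=\begin{cases}q^{-1}B_{\tau j}L_{\tau j}&j\in\{i,\tau i\},\\ C_i[B_j,B_i]_q&|j-i|=1,\\ C_i[B_j,B_{\tau i}]_q&|j-\tau i|=1,\\ B_j&\text{otherwise,}\end{cases} \tag{2}$$
$$\mathcal T_r(B_j)=\begin{cases}q^{-1}B_rK_\lambda&j=r,\\ q^{-1}B_sK_{-\lambda}&j=s,\\ C\big([B_{r-1},B_r,\hat B_s]_q+q\epsilon_sB_{r-1}L_rK_X^{-1}\big)&j=r-1,\\ C\big([B_{s+1},B_s,\hat B_r]_q+q\epsilon_rB_{s+1}L_sK_X^{-1}\big)&j=s+1,\\ B_j&\text{otherwise.}\end{cases} \tag{3}$$
*The $\mathcal T_i$ satisfy the braid relations of type $\mathrm B_r$. The $T_j$ with $j\in X$ restrict to automorphisms of $\mathcal B$ that commute with all $\mathcal T_i$. Hence $Br(W_X)\times Br(\widetilde W)$ acts on $\mathcal B$ by algebra automorphisms.*

In the notation of [Do], $N=n+1$, and (1) gives $\hat B_r=[F_X^-,B_r]_q$ and $\hat B_s=[F_X^+,B_s]_q$. The stated action on $\mathcal M_XU^0_\Theta$ is that of $T_{\tilde\sigma_i}$, because $\tilde\sigma_i$ fixes $\alpha_j$ for $j\in X$ [Ja, 8.20].

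### 1.2. Earlier proofs, and what is new

Kolb and Pellegrini [KP] conjectured such an action for all quantum symmetric pairs of finite type and verified several families by computer. Two proofs are known in the present case.

- Dobson [Do] checks by long calculations that (3) respects a presentation of $\mathcal B$, constructs the inverse, and checks the braid relations on generators. For $i<r$ he relies on the computer calculations of [KP].
- Wang and Zhang [WZ] prove the conjecture in all finite types. They conjugate rescaled Lusztig automorphisms of a Drinfeld double by rank one quasi K-matrices. Rank two computations show that the coideal subalgebra is preserved. The braid relations follow from a factorization theorem for the quasi K-matrix, which they also prove. Shen and Zhang [SZ] recently extended this method to super type AIII.

What is new here is the proof. It is specific to type AIII/AIV and has three steps.

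1. For $i<r$, the map $\mathcal T_i$ is conjugation by Lusztig's operator for a copy of $U_q(\mathfrak{sl}_2)$ inside $\mathcal B$.
2. The map $\mathcal T_r$ is conjugation by an explicit operator on tensor space. There $B_{r-1}$ and $B_{s+1}$ factor through the operations of appending and deleting one letter. This reduces (3) to reading off a few matrix entries.
3. The braid relation of length four follows by tracking one appended letter.

Since the maps are conjugations, they are automatically injective homomorphisms.

Two ideas come from earlier work. The first is the type B action on tensor space, due to Bao–Wang [BW] and Ehrig–Stroppel [ES], and to Shen–Wang [SW] when $X\neq\emptyset$. The matrix defining it goes back to [NDS]. We reprove the small part that we need. The second is the idea of conjugating by a rank one K-matrix, which comes from [WZ]. Our operator $\Omega$ is an elementary substitute for the K-matrix of [BK]. For $X=\emptyset$, Zhang [Zh] relates the already constructed symmetries to K- and R-matrices through Howe duality.

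### 1.3. Standard facts used

We may assume $q^{1/N}\in\mathbb F$, because the formulas have coefficients in the original field and bijectivity is unaffected by field extension.

Let $V$ be the vector representation, with basis $v_1,\dots,v_N$ of weights $\nu_1,\dots,\nu_N$. Thus $(\nu_a,\nu_b)=\delta_{ab}-1/N$, and $E_i,F_i$ act by the matrix units $\mathsf e_{i,i+1},\mathsf e_{i+1,i}$. Put $M=\bigoplus_{d\ge0}V^{\otimes d}$.

**(A)** [Le], [Ko, §§5, 7]. We have $\Delta\mathcal B\subset\mathcal B\otimes U$. For $j\notin X$ and $K_\mu\in U^0_\Theta$ we have $K_\mu B_j=q^{-(\mu,\alpha_j)}B_jK_\mu$. Moreover, $B_j$ commutes with $E_i$ for $i\in X$, and with $B_i$ whenever $|i-j|>1$ and $i\ne\tau j$.

**(B)** [Lu, 3.5.4]. An element of $U$ that kills all finite-dimensional type 1 modules is zero. Every simple such module occurs in $M$, so we regard $U$ as a subalgebra of $\operatorname{End}M$.

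**(C)** [Ji]. The operator
$$H(v_a\otimes v_b)=\begin{cases}v_b\otimes v_a&a>b,\\ q\,v_a\otimes v_a&a=b,\\ v_b\otimes v_a+(q-q^{-1})v_a\otimes v_b&a<b\end{cases}$$
is $U$-linear and satisfies $(H-q)(H+q^{-1})=0$. Its copies $H_l$, acting in positions $l,l+1$ of $V^{\otimes d}$, satisfy the braid relations of type A.

**(D)** [BS]. Consider the Artin group of type $\mathrm B_d$ with generators $H_0,\dots,H_{d-1}$, where $H_0H_1H_0H_1=H_1H_0H_1H_0$. Put $S_l=H_{l-1}\cdots H_1H_0H_1\cdots H_{l-1}$. The lift $\Omega_d=S_1\cdots S_d$ of the longest element is central.

**(E)** [Ja, Ch. 8], [Lu, Chs. 5, 37, 39]. Let $e,f,k$ be standard generators of $U_q(\mathfrak{sl}_2)$. The simple module of highest weight $n$ has a basis $\xi_{ab}$ with $a,b\ge0$ and $a+b=n$, on which
$$e\xi_{ab}=[b+1]\xi_{a-1,b+1},\qquad f\xi_{ab}=[a+1]\xi_{a+1,b-1},\qquad k\xi_{ab}=q^{b-a}\xi_{ab}.$$
Here $[a]$ is the quantum integer, and vectors with a negative index are zero. Lusztig's operator $t$ on integrable modules is given by
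$$t\xi_{ab}=(-1)^bq^{b(a+1)}\xi_{ba}.$$
On each weight vector it acts by a polynomial in $e,f$, and it commutes with module maps. Conjugation by $t$ sends $e,f,k$ to $-fk,\,-k^{-1}e,\,k^{-1}$. On an integrable module over a quantum group, the operators attached to the simple roots satisfy the braid relations and implement the automorphisms $T_i$.

## 2. Tensor space

We call $1,\dots,N$ *letters* and the tensors $v_{a_1}\otimes\dots\otimes v_{a_d}$ *words*. Put $\bar a=N+1-a$, so that $\bar r=s+1$. We divide the letters in two ways:

- the letters $r+1,\dots,s$ are *black*, and the others are *white*;
- the letters $r,\dots,\bar r$ are *inner*, and the others are *outer*.

For black $a$, let $n_a$ count the letters of a word equal to $a$. For white $a$, let $n_a=n_{\bar a}$ count those equal to $a$ or $\bar a$. We call $(n_a)$ the *content* of the word, and view each $n_a$ as a diagonal operator on $M$. The map $-w_X\tau$ interchanges $\nu_a$ and $\nu_{\bar a}$ for white $a$. Hence
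$$K_\mu=q^{\sum_{a\le s}(\mu,\nu_a)n_a}\quad\text{and}\quad\tilde\sigma_r\mu=\mu\qquad\text{for }K_\mu\in U^0_\Theta. \tag{4}$$

Let $\mathcal A\subset\mathcal B$ be the subalgebra generated by $\mathcal M_X,L_r^{\pm1},B_r,B_s$. Put $\eta=(-q)^{-m}\epsilon_s$.

### 2.1. Appending and deleting a letter

Define operators on $M$ by
$$\iota_a(w)=w\otimes v_a,\qquad \pi_a(w\otimes v_b)=\delta_{ab}w,\qquad \pi_a(V^{\otimes0})=0.$$

**Lemma 1.**

(a) *We have*
$$[\iota_r,B_r,\hat B_s]_q+q\epsilon_s\iota_rL_rK_X^{-1}=(-q)^{m+1}\iota_{\bar r},\qquad [\pi_{\bar r},B_s,\hat B_r]_q+q\epsilon_r\pi_{\bar r}L_sK_X^{-1}=\pi_r .$$

(b) *The operator $\iota_r$ lies in the bimodule $\mathcal A\iota_{\bar r}\mathcal A$, and $\pi_{\bar r}$ lies in $\mathcal A\pi_r\mathcal A$.*

(c) *If $p=r-1\ge1$, then*
$$[\iota_p,B_p]_q=-q\iota_r,\qquad[\iota_{\bar r},B_{\tau p}]_q=-q\iota_{\bar p},\qquad[\pi_{\bar p},B_{\tau p}]_q=\pi_{\bar r},$$
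$$[\iota_p,B_{\tau p}]=[\iota_{\bar r},B_p]=[\pi_{\bar p},B_p]=0 .$$

*Proof.* If $u$ commutes with $F_j$ and $K_ju=q^{-1}uK_j$, then the relation for $[E_j,F_j]$ gives $[F_j,[E_j,u]_{q^{-1}}]=uK_j^{-1}$. Applying this once for each $j\in X$ yields
$$\hat B_r=[F_{s-1},\dots,F_r]_q-\epsilon_rE_s(K_rK_X)^{-1},\qquad \hat B_s=[F_{r+1},\dots,F_s]_q-\epsilon_sE_r(K_sK_X)^{-1}.$$
On $V$ we have, for $a\le b$,
$$[E_a,\dots,E_b]_{q^{-1}}=\mathsf e_{a,b+1}=(-q)^{b-a}[E_b,\dots,E_a]_{q^{-1}},$$
$$[F_b,\dots,F_a]_q=\mathsf e_{b+1,a}=(-q)^{a-b}[F_a,\dots,F_b]_q .$$
Expand the coproduct of any of these brackets multilinearly. A term vanishes if it puts one generator in the second tensor factor and the next generator in the first, because $[K_i,E_j]_{q^{-1}}=0=[F_i,K_j^{-1}]_q$ for $|i-j|=1$. So only final segments of the bracket occur in the second factor. On $M\otimes V$ this gives
$$\begin{aligned}
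\Delta B_r&=B_r\otimes K_r^{-1}+1\otimes\mathsf e_{r+1,r}-\epsilon_rL_sK_X\otimes\mathsf e_{r+1,\bar r}+\sum_{r+1<a\le s}*\otimes\mathsf e_{a,\bar r},\\
\Delta B_s&=B_s\otimes K_s^{-1}+1\otimes\mathsf e_{\bar r,s}+\eta L_rK_X\otimes\mathsf e_{r,s}+\sum_{r<a<s}*\otimes\mathsf e_{r,a},\\
\Delta\hat B_r&=\hat B_r\otimes(K_rK_X)^{-1}+1\otimes\mathsf e_{s,r}-\epsilon_rL_sK_X^{-1}\otimes\mathsf e_{s,\bar r}+\sum_{r<a<s}*\otimes\mathsf e_{a,r},\\
\Delta\hat B_s&=\hat B_s\otimes(K_sK_X)^{-1}+(-q)^{m-1}\otimes\mathsf e_{\bar r,r+1}-q^{-1}\epsilon_sL_rK_X^{-1}\otimes\mathsf e_{r,r+1}+\sum_{r+1<a\le s}*\otimes\mathsf e_{\bar r,a}.
\end{aligned}$$
The entries marked $*$ will not be needed. If $\Delta u=\sum u_{ab}\otimes\mathsf e_{ab}$ on $M\otimes V$, then $u\iota_b=\sum_a\iota_au_{ab}$ and $\pi_au=\sum_bu_{ab}\pi_b$. Reading off columns and rows, we get
$$[\iota_r,\hat B_s]=0,\qquad[\iota_r,B_r]_q=-q\iota_{r+1},\qquad[\iota_{r+1},\hat B_s]_q=(-q)^m\iota_{\bar r}+\epsilon_s\iota_rL_rK_X^{-1},$$
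$$[\pi_{\bar r},\hat B_r]=0,\qquad[\pi_{\bar r},B_s]_q=\pi_s,\qquad[\pi_s,\hat B_r]_q=\pi_r-\epsilon_rL_sK_X^{-1}\pi_{\bar r}.$$
Together with (1) and $L_sK_X^{-1}\pi_{\bar r}=q\pi_{\bar r}L_sK_X^{-1}$, these give (a). In the same way,
$$[\iota_{\bar r},\hat B_r]=\epsilon_r\iota_sL_sK_X^{-1},\qquad[\iota_s,B_s]_q=-q\iota_{\bar r}-q\eta\,\iota_rL_rK_X,$$
$$[\pi_r,\hat B_s]=-q^{-1}\epsilon_sL_rK_X^{-1}\pi_{r+1},\qquad[\pi_{r+1},B_r]_q=\pi_r-\epsilon_rL_sK_X\pi_{\bar r}.$$
Solving the first line for $\iota_s$ and then $\iota_r$, and the second for $\pi_{r+1}$ and then $\pi_{\bar r}$, gives (b). Finally, (c) is read off from
$$\Delta B_i=B_i\otimes K_i^{-1}+1\otimes\mathsf e_{i+1,i}-\epsilon_iL_{\tau i}\otimes\mathsf e_{\overline{i+1},\bar i}\qquad(i=p,\ \tau p).\qquad\square$$

### 2.2. The commuting action of type B

Define nonzero scalars $c_a$ for white $a$ by
$$c_r=1,\qquad c_{a+1}=-\epsilon_ac_a\quad(a<r),\qquad c_ac_{\bar a}=-\epsilon_r\eta .$$
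Let $J\in\operatorname{End}V$ act by $-\epsilon_r$ on the black letters, and by
$$Jv_a=c_av_{\bar a},\qquad Jv_{\bar a}=c_{\bar a}v_a-(\epsilon_r+\eta)v_{\bar a}\qquad(a\le r).$$
Then $(J+\epsilon_r)(J+\eta)=0$, so $J$ is invertible. Let $H_0$ act as $J$ in the first position of $V^{\otimes d}$.

All the $H_l$ with $l\ge0$ preserve content. Up to a nonzero scalar and a multiple of the original word, they swap adjacent letters or replace a white first letter $a$ by $\bar a$. Therefore:

> **(★)** If a subspace is stable under all $H_l$ and contains a word, then it contains every word with the same content.

**Lemma 2.** *The operators $H_0,\dots,H_{d-1}$ on $V^{\otimes d}$ commute with $\mathcal B$ and satisfy the braid relations of type $\mathrm B_d$.*

*Proof.* If $h^2=\alpha h+\beta$ with scalars $\alpha,\beta$, then $[h,u]h=(\alpha-h)[h,u]$ for every operator $u$. So $\ker[h,u]$ is stable under $h$.

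By (A) and (C), the first claim reduces to showing that $J$ commutes with $\mathcal B$ on $V$. This is clear for $\mathcal M_X$ and $U^0_\Theta$. For the remaining generators, the observation above lets us test only on the $v_a$ with $a\le s$. Both sides vanish except in four cases. Three of them are
$$JB_rv_r=-\epsilon_rv_{r+1}=B_rJv_r,$$
$$JB_iv_i=c_{i+1}v_{\overline{i+1}}=B_iJv_i,\qquad JB_{\tau i}v_{i+1}=c_{i+1}v_{\bar i}=B_{\tau i}Jv_{i+1}\qquad(i<r).$$
In the fourth, $B_sv_s=(J+\eta)v_r$ has $J$-eigenvalue $-\epsilon_r$, as does $v_s$.

For the second claim we must show that $[H_0,H_1H_0H_1]=[H_0H_1H_0,H_1]$ vanishes on $V\otimes V$. Its kernel is stable under $H_0$ and $H_1$. The kernel contains the words with two black letters, since $H_0$ is scalar on their span. For $a\le r$ and $v$ in the $J$-stable space $\langle v_a,\dots,v_{\bar a}\rangle$, the definitions give
$$H_1H_0H_1(v\otimes v_a)=c_a(q^{n_a}v)\otimes v_{\bar a}.$$
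Since $J$ commutes with $n_a$, the kernel also contains these vectors $v\otimes v_a$. All contents have now occurred, so (★) finishes the proof. $\square$

Let $S$ be the operator on $M$ that equals $S_d$ on $V^{\otimes d}$, with $S_0=1$. Write $V_{<a}$ and $V_{>a}$ for the spans of the $v_b$ with $b<a$ and $b>a$.

**Lemma 3.** *For every white letter $a$ and every $w\in M$,*
$$S(w\otimes v_a)\in c_a(q^{n_a}w)\otimes v_{\bar a}+M\otimes V_{>\bar a},\qquad S(M\otimes V_{<a})=M\otimes V_{>\bar a}.$$

*Proof.* Let $b$ be any letter, and let $w$ be a word of length $d$ in which $b$ occurs $h$ times. The formula for $H$ gives
$$H_1\cdots H_d(w\otimes v_b)\in q^hv_b\otimes w+V_{<b}\otimes V^{\otimes d},$$
$$H_d\cdots H_1(v_b\otimes w)\in q^hw\otimes v_b+V^{\otimes d}\otimes V_{>b}.$$
Also $Jv_a\in c_av_{\bar a}+V_{>\bar a}$ and $JV_{<a}\subset V_{>\bar a}$. Composing the three maps gives the first claim and the inclusion $\subset$ in the second. Equality follows by comparing dimensions in each degree. $\square$

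## 3. The automorphisms $\mathcal T_i$ for $i<r$ and $T_j$ for $j\in X$

The next lemma is Lusztig's formula for $T_i(F_j)$ and $T_i(E_j)$, stated for arbitrary operators.

**Lemma 4.** *Let $u$ be a linear operator on an integrable $U_q(\mathfrak{sl}_2)$-module.*

(a) *If $eu=ue$ and $ku=quk$, then $tut^{-1}=[u,f]_q$ and $[e,tut^{-1}]=-ku$.*

(b) *If $fu=uf$ and $ku=q^{-1}uk$, then $tut^{-1}=-q^{-1}[u,e]_q$ and $[f,tut^{-1}]=uk^{-1}$.*

*Proof.* In each part, the second identity follows from the first and the relation for $[e,f]$.

For (a), we may pass to components and assume that $u\neq0$ maps a simple module of highest weight $n$ to another simple module. Then $u$ is determined by $u\xi_{n0}$, which has weight $1-n$ and is killed by $e^{n+1}$. So the target has highest weight $n-1$ or $n+1$, and in each case $u$ is unique up to a scalar. We may therefore take
$$u\xi_{ab}=\xi_{a-1,b}\qquad\text{or}\qquad u\xi_{ab}=[b+1]\xi_{a,b+1}.$$
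In the first case, both $tut^{-1}$ and $[u,f]_q$ send $\xi_{ab}$ to $q^{-a}\xi_{a,b-1}$. In the second case, both send it to $-q^{b+1}[a+1]\xi_{a+1,b}$.

For (b), apply (a) to the triple $(f,e,k^{-1})$. Its Lusztig operator is $t'\xi_{ab}=(-q)^{a-b}t\xi_{ab}$, so $[u,e]_q=t'ut'^{-1}=-q\,tut^{-1}$. $\square$

For $i<r$ put
$$e_i=-qC_iB_{\tau i},\qquad f_i=C_iB_i,\qquad k_i=L_i .$$
These are the images of the standard generators under a homomorphism $U_q(\mathfrak{sl}_r)\to U$. It is the coproduct followed by the product of the two commuting homomorphisms
$$(E_i,F_i,K_i)\mapsto\big(-qC_iF_{\tau i},\,-(qC_i)^{-1}E_{\tau i},\,K_{\tau i}^{-1}\big),\qquad (E_i,F_i,K_i)\mapsto\big(C_i^{-1}E_i,\,C_iF_i,\,K_i\big).$$
Its image commutes with $\mathcal M_X$. For $i\in X$ put $(e_i,f_i,k_i)=(E_i,F_i,K_i)$. Then $M$ is an integrable $U_q(\mathfrak{sl}_r\oplus\mathfrak{sl}_m)$-module. Let $t_i$, for $i<r$ or $i\in X$, be its Lusztig operators. By (E), they satisfy the braid relations of type $\mathrm A_{r-1}\times\mathrm A_{m-1}$.

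**Proposition 5.** *Conjugation by $t_i$ restricts to an automorphism of $\mathcal B$. It equals $T_i$ for $i\in X$, and it is given by the formulas for $\mathcal T_i$ for $i<r$.*

*Proof.* For $i\in X$, conjugation by $t_i$ is $T_i$, which preserves $\mathcal M_X$ and $U^0_\Theta$.

For $i<r$, the operator $t_i$ commutes with $\mathcal M_X$. Like $e_i$ and $f_i$, it preserves $n_i+n_{i+1}$ and all other $n_a$ with $a\le s$. It inverts $k_i=q^{n_i-n_{i+1}}$, so it interchanges $n_i$ and $n_{i+1}$. By (4), it conjugates $K_\mu\in U^0_\Theta$ to $K_{\tilde\sigma_i\mu}$. The rules $e_i\mapsto-f_ik_i$ and $f_i\mapsto-k_i^{-1}e_i$ are the first line of (2).

In both cases, (A) shows that each remaining generator $B_j$ either commutes with $e_i,f_i,k_i$ or satisfies a hypothesis of Lemma 4. Part (a) applies if $|j-i|=1$, and part (b) applies if $i<r$ and $|j-\tau i|=1$. This gives the rest of (2) and shows that $t_i\mathcal Bt_i^{-1}\subset\mathcal B$.

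The image contains $\mathcal M_X$, $U^0_\Theta$, $e_i$ and $f_i$. By the second identities in Lemma 4, it contains all remaining $B_j$ as well. $\square$

## 4. The automorphism $\mathcal T_r$

### 4.1. The operator

Let $V'$ be the span of the $v_a$ with $a$ inner, and put $M'=\bigoplus_dV'^{\otimes d}$. This subspace is stable under all $H_l$.

The *pattern* of a word consists of its length together with the positions and values of its outer letters. Erasing the outer letters identifies the span of all words of a given pattern with some $V'^{\otimes h}$. **Let $\Omega$ act on this span as the central braid $\Omega_h$**, with $\Omega_0=1$. This defines an invertible operator on $M$ that preserves content.

Put $x=n_r$, and let $y$ count the black letters.

**Lemma 6.** *The operator $\Omega$ commutes with all $H_l$, with $\mathcal A$ and $U^0_\Theta$, with $B_j$ for $j\ne r-1,s+1$, and with $\iota_a,\pi_a$ for outer $a$. Moreover,*
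$$\Omega\iota_r=\iota_{\bar r}q^x\Omega,\qquad \pi_r\Omega=c_{\bar r}q^x\Omega\pi_{\bar r}. \tag{5}$$

*Proof.* Fix a pattern. If all positions on which $H_l$ acts carry inner letters, then $H_l$ acts as a braid generator on the inner subword. It then commutes with $\Omega$ by (D). Otherwise $H_l$ leaves the inner subword unchanged, and its coefficients depend only on the pattern, because an outer letter compares in the same way with every inner letter. So again $H_l$ commutes with $\Omega$.

The operators $\iota_a,\pi_a$ for outer $a$, and the $B_j$ with $j<r-1$ or $j>s+1$, also act only on the pattern. Hence they commute with $\Omega$. So does $U^0_\Theta$, by (4).

The algebra $\mathcal A$ lies in the Hopf subalgebra $U'$ generated by $E_i,F_i,K_i^{\pm1}$ for $r\le i\le s$. As a $U'$-module, $V$ is the direct sum of $V'$ and the trivial modules $\mathbb Fv_a$ with $a$ outer. So erasing outer letters is $\mathcal A$-linear, and $\mathcal A$ commutes with $\Omega$ by Lemma 2.

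It suffices to prove (5) on $M'$, since outer letters are simply carried along. (On a word ending in an outer letter, both sides of the second identity vanish.) On $M'$, Lemma 3 with $a=r$ and $a=\bar r$ gives
$$S\iota_r=\iota_{\bar r}q^x,\qquad\pi_rS=c_{\bar r}q^x\pi_{\bar r}.$$
Now use $\Omega_{h+1}=(\Omega_h\otimes1)S_{h+1}=S_{h+1}(\Omega_h\otimes1)$, which holds by (D). $\square$

We normalize $\Omega$ by diagonal operators. Let $d$ denote the length of a word, and put
$$\gamma=(-q)^{m+1}C,\qquad z=q^{(m-2)/N},\qquad g=\gamma^{x+y}q^{-\binom x2-\binom y2}\,\Omega,\qquad t_r=g\,z^{dy}.$$
The operator $g$ still preserves content and commutes with all $H_l$ and with $\iota_a,\pi_a$ for outer $a$. Since $\gamma c_{\bar r}=Cq\epsilon_r\epsilon_s=C^{-1}$, equation (5) becomes
$$g\iota_rg^{-1}=\gamma\iota_{\bar r},\qquad g\pi_{\bar r}g^{-1}=C\pi_r. \tag{6}$$

### 4.2. Factoring the two neighbouring generators

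By (6) and Lemma 1(a), conjugation by $g$ transforms $\iota_r$ and $\pi_{\bar r}$ by exactly the formulas that (3) prescribes for $B_{r-1}$ and $B_{s+1}$. The next lemma transfers these formulas to the generators.

**Lemma 7.** *Let $r\ge2$. There are operators $P,Q$ on $M$ that commute with $\mathcal A$ and with $g$, such that*
$$B_{r-1}=P\iota_r,\qquad B_{s+1}=\pi_{\bar r}Q .$$

*Proof.* Put $p=r-1$, so that $\tau p=s+1$. Lemma 3 gives
$$D:=\pi_{\bar p}S\iota_p=c_pq^{n_p},\qquad D':=\pi_{\bar p}S^{-1}\iota_p=c_{\bar p}^{-1}q^{-n_p}.$$
For the second formula, take $a=\bar p$ in Lemma 3 and apply $\pi_{\bar p}S^{-1}$, which kills $M\otimes V_{>p}$.

By Lemmas 1(c) and 2, the operator $\pi_{\bar p}S$ commutes with $B_p$, and $S^{-1}\iota_p$ commutes with $B_{\tau p}$. Also $B_p$ lowers $n_p$ by one and $B_{\tau p}$ raises it by one. So Lemma 1(c) gives
$$-q\,\pi_{\bar p}S\iota_r=\pi_{\bar p}S[\iota_p,B_p]_q=[D,B_p]_q=(1-q^2)DB_p,$$
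$$\pi_{\bar r}S^{-1}\iota_p=[\pi_{\bar p},B_{\tau p}]_qS^{-1}\iota_p=[D',B_{\tau p}]_q=(q^{-1}-q)B_{\tau p}D'.$$
Take
$$P=\frac{D^{-1}\pi_{\bar p}S}{q-q^{-1}},\qquad Q=\frac{S^{-1}\iota_pD'^{-1}}{q^{-1}-q}.$$
Both $\mathcal A$ and $g$ commute with $S$. They also commute with $\iota_p$, $\pi_{\bar p}$ and $n_p$, because $p$ and $\bar p$ are outer. Hence they commute with $P$ and $Q$. $\square$

**Proposition 8.** *Conjugation by $t_r$ restricts to an automorphism $\mathcal T_r$ of $\mathcal B$. It fixes $\mathcal M_XU^0_\Theta$ pointwise and satisfies (3).*

*Proof.* The algebras $\mathcal M_X$ and $U^0_\Theta$, and the $B_j$ with $j<r-1$ or $j>s+1$, commute with $\Omega$, $d$, $x$ and $y$. So they commute with $t_r$.

We have $\lambda=\nu_r+\nu_{\bar r}-(\nu_{r+1}+\dots+\nu_s)$, and hence $K_\lambda=q^{x-y}z^d$. The operator $B_r$ changes $(x,y)$ to $(x-1,y+1)$, while $B_s$ changes it to $(x+1,y-1)$. Both commute with $\Omega$. Therefore
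$$t_rB_rt_r^{-1}=B_rq^{x-y-1}z^d=q^{-1}B_rK_\lambda,\qquad t_rB_st_r^{-1}=B_sq^{y-x-1}z^{-d}=q^{-1}B_sK_{-\lambda}.$$
This completes the proof if $r=1$.

Let $r\ge2$. The operators $B_{r-1}$ and $B_{s+1}$ commute with $z^{dy}$, so Lemma 7 and (6) give
$$t_rB_{r-1}t_r^{-1}=\gamma P\iota_{\bar r},\qquad t_rB_{s+1}t_r^{-1}=C\pi_rQ .$$
Multiply the first identity of Lemma 1(a) on the left by $CP$, and the second on the right by $CQ$. Since $P$ and $Q$ commute with $\mathcal A$, we obtain the two remaining lines of (3). In particular, $t_r\mathcal Bt_r^{-1}\subset\mathcal B$.

The image contains $\mathcal M_X$, $U^0_\Theta$ and all $B_j$ with $j\neq r-1,s+1$, so it contains $\mathcal A$. It also contains $P\iota_{\bar r}$ and $\pi_rQ$. By Lemma 1(b),
$$B_{r-1}=P\iota_r\in\mathcal A(P\iota_{\bar r})\mathcal A,\qquad B_{s+1}=\pi_{\bar r}Q\in\mathcal A(\pi_rQ)\mathcal A .$$
So the image is all of $\mathcal B$. $\square$

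## 5. The braid relations

We prove the relations for the operators $t_i$ themselves. Those not involving $t_r$ were obtained in Section 3. For $j\in X$ or $j\le r-2$, Proposition 8 shows that $t_r$ commutes with $e_j,f_j,k_j$, and hence with $t_j$. One relation remains.

**Proposition 9.** *If $r\ge2$, then $t_rt_{r-1}t_rt_{r-1}=t_{r-1}t_rt_{r-1}t_r$.*

*Proof.* Put $p=r-1$ and $Y=t_pgt_p$. Since $z^{dy}$ commutes with $t_p$ and $g$, it suffices to show that $\mathcal N=\ker[g,Y]$ is all of $M$.

*The space $\mathcal N$ is stable under all $H_l$.* By Lemma 2 and (E), $t_p$ commutes with all $H_l$. So does $g$, and therefore so does $Y$.

*The space $\mathcal N$ contains $M'$.* Since $t_p$ interchanges $n_p$ and $n_r$, the operator $Y$ preserves content. On the span of the inner words of a given content, $g$ is a scalar times a product of the $H_l$. So $g$ commutes with $Y$ there.

*The space $\mathcal N$ is stable under $\iota_a$ for $a\le p$.* If $a<p$, then $\iota_a$ commutes with $g$ and with $e_p,f_p,k_p$, and hence with $[g,Y]$. For $a=p$, note that $k_p\iota_p=q\iota_pk_p$ and $k_p\iota_{\bar r}=q^{-1}\iota_{\bar r}k_p$. Lemmas 1(c) and 4, together with (6), give
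$$t_p\iota_pt_p^{-1}=-qC_p\iota_r,\qquad g\iota_rg^{-1}=\gamma\iota_{\bar r},\qquad t_p\iota_{\bar r}t_p^{-1}=-qC_p\iota_{\bar p}.$$
Thus $Y\iota_p=c\,\iota_{\bar p}Y$ for a scalar $c$. Since $g$ commutes with $\iota_p$ and $\iota_{\bar p}$, we get $[g,Y]\iota_p=c\,\iota_{\bar p}[g,Y]$, which proves the claim.

So $\mathcal N$ contains every inner word followed by any string of letters $a\le p$. These words realize all contents, and (★) gives $\mathcal N=M$. $\square$

Propositions 5 and 8 give the automorphisms in the Theorem. They are unique because their values on generators are prescribed. The operators that implement them satisfy the defining relations of $Br(W_X)\times Br(\widetilde W)$, so the automorphisms do too. This proves the Theorem. $\blacksquare$

## References

[BK] M. Balagović and S. Kolb, *Universal K-matrix for quantum symmetric pairs*, J. Reine Angew. Math. 747 (2019), 299–353.

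[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972), 245–271.

[BW] H. Bao and W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).

[Do] L. Dobson, *Braid group actions for quantum symmetric pairs of type AIII/AIV*, J. Algebra 564 (2020); arXiv:1909.11215.

[ES] M. Ehrig and C. Stroppel, *Nazarov–Wenzl algebras, coideal subalgebras and categorified skew Howe duality*, Adv. Math. 331 (2018), 58–142.

[Ja] J. C. Jantzen, *Lectures on Quantum Groups*, Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

[Ji] M. Jimbo, *A q-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[Ko] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014), 395–469.

[KP] S. Kolb and J. Pellegrini, *Braid group actions on coideal subalgebras of quantized enveloping algebras*, J. Algebra 336 (2011), 395–416.

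[Le] G. Letzter, *Symmetric pairs for quantized enveloping algebras*, J. Algebra 220 (1999), 729–767.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[NDS] M. Noumi, M. S. Dijkhuizen and T. Sugitani, *Multivariable Askey–Wilson polynomials and quantum complex Grassmannians*, Fields Inst. Commun. 14 (1997), 167–177.

[SW] Y. Shen and W. Wang, *ıSchur duality and Kazhdan–Lusztig basis expanded*, Adv. Math. 427 (2023); arXiv:2108.00630.

[SZ] Y. Shen and W. Zhang, *Relative braid group symmetries on quantum supersymmetric pairs of type sAIII*, arXiv:2605.01696.

[WZ] W. Wang and W. Zhang, *An intrinsic approach to relative braid group symmetries on ıquantum groups*, Proc. Lond. Math. Soc. 127 (2023); arXiv:2201.01803.

[Zh] W. Zhang, *Quantum Howe duality and Schur duality of type AIII*, arXiv:2509.18982.
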